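\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[example]{Remark}
\newtheorem{convention}[example]{Convention}
\numberwithin{equation}{section}

\begin{document}
\title[Degree of a link]{The degree of a link cut out by a plane algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the links which complex plane curves of degree $d$ cut out on round spheres. We show that there are $\exp\Theta(d^2\log d)$ such links, and that the largest Seifert genus of such a knot has order $d^3$. We also prove an effective version of Rudolph's realization theorem. In particular, for every positive braid knot of genus $g$, the least degree of a curve which cuts it out is $g^{1/2+o(1)}$.
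\end{abstract}
\maketitle

\section{Introduction}
Let $C=\{F(x,y)=0\}\subset\CC^2$ be an algebraic curve, and let $S(\xi,r)$ be the round sphere with centre $\xi$ and radius $r$. When the two meet transversally,
\[L_r=C\cap S(\xi,r)\]
is an oriented link. We call the least degree of a curve producing a given link $L$ in this way the \emph{degree} of $L$, and denote it by $\deg L$. Let $\LL_d$ be the set of isotopy classes of links of degree at most $d$.

Very small spheres give links of singularities, and very large ones give links at infinity. Both are iterated torus links \cite{EN,Neu}. Borodzik \cite{Bo} compared the two by following $L_r$ through all radii, and he singled out the intermediate radii as the least understood ones (see also \cite{BB}). If the degree is ignored, it is known which links occur: they are exactly the quasipositive links, by theorems of Rudolph \cite{Ru1} and of Boileau and Orevkov \cite{BO}. Rudolph's construction rests on polynomial approximation and does not control the degree. He asked for the minimal degree in \cite[Section 3]{Ru3}. The description of $\LL_d$ is the counterpart, for these links, of Hilbert's sixteenth problem.

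Our first result concerns Rudolph's question. The closure of a quasipositive word of length $c$ on $n$ strands has degree $O((n+\sqrt c)\log^2(n+c))$. For a positive word in which every generator occurs, the summand $n$ can be omitted (Theorem~\ref{thm:degree}). It follows that every positive braid knot $K$ of genus $g\ge2$ satisfies
\[\sqrt{2g}\le\deg K\le\mathrm{const}\cdot\sqrt g\,\log^2g,\]
with an absolute constant (Corollary~\ref{cor:positive}). For links of singularities the bound $O(\sqrt\mu)$, where $\mu$ is the Milnor number, is a theorem of Greuel, Lossen and Shustin \cite{GLS}. For general braids the closest earlier result that we know of is due to Bode \cite{Bode}. He bounds the degree of a curve whose link contains a given closed braid as a sublink.

Our second result determines how fast $\LL_d$ grows (Corollary~\ref{cor:main}):
\[\Bigl(\frac1{18}-o(1)\Bigr)d^2\log d\le\log\#\LL_d\le(3+o(1))\,d^2\log d.\]
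For comparison, Orevkov and Kharlamov \cite{OK} showed that real plane curves of degree $d$ have only $\exp\Theta(d^2)$ isotopy types. We also prove that the maximal Seifert genus of a knot in $\LL_d$ has order exactly $d^3$, whereas knots of singularities and knots at infinity have genus less than $d^2/2$. Both lower bounds come from a single family of hyperbolic knots, whose volumes are at least $d^3/150$ (Theorem~\ref{thm:many}). Thus the knots in the middle of the Morse filtration can be more complicated than those at its ends by a whole power of the degree.

All our curves are small perturbations of multiple curves. The separation of scales is borrowed from Viro's patchworking \cite{Vi}. Lowering the degree by working near the curve $x=y^m$ is a device from constructions of $A_k$ singularities (see e.g.\ \cite{GN}). The upper bounds use the Milnor--Thom inequality, as in \cite{OK}. The new point in Theorem~\ref{thm:degree} is that a sphere almost tangent to a curve can cut its sheets, so that one sheet serves many strands. The new point in Theorem~\ref{thm:many} is that a sphere can pass about $d$ times through each of about $d^2$ scales. The questions which we leave open are listed at the end.

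\begin{convention}
An \emph{ellipsoid} is the image of a closed ball under a complex affine automorphism. Such automorphisms preserve degrees, so ellipsoids may replace balls in the definition of $\LL_d$. Transversality means that $0$ is a regular value of the restriction of $F$ to the sphere. This is an open condition. Hence every link in $\LL_d$ comes from a curve of degree exactly $d$ with smooth projective closure. The generator $\sigma_i$ of the braid group is a counterclockwise half twist.
\end{convention}

\section{Restrictions coming from the degree}
We use the following inequality of Milnor and Thom \cite{Mil}. If $X\subset\RR^N$ is defined by polynomial equations of degree at most $k$, then the sum of the Betti numbers of $X$ is at most $k(2k-1)^{N-1}$.

\begin{proposition}\label{prop:genus}
A knot $K\in\LL_d$ has four-genus at most $\frac12(d-1)(d-2)$ and Seifert genus at most $16d^3$.
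\end{proposition}
\begin{proof}
The knot bounds a piece of a smooth curve of degree $d$, which gives the first estimate. For the second, multiply $F$ by a constant so that $\pm1$ are regular values of $F/|F|$ on $S^3\setminus K$. Then $\Sigma=\{\im F=0\}\cap S^3$ is a smooth closed surface, and $\Sigma\cap\{\re F\ge0\}$ has boundary $K$. Stereographic projection from a point outside $\Sigma$ turns $\Sigma$ into the zero set of a polynomial of degree at most $2d$ in $\RR^3$. Hence $b_1(\Sigma)\le32d^3$.
\end{proof}

\begin{proposition}\label{prop:count}
We have $\log\#\LL_d\le(3+o(1))\,d^2\log d$.
\end{proposition}
\begin{proof}
We may use only the unit sphere. Let $V$ be the space of complex polynomials of degree at most $d$, regarded as a real space of dimension $k=(d+1)(d+2)$. The non-transverse polynomials form the projection to $V$ of the set of $(F,z,\lambda_1,\lambda_2,\lambda_3)\in V\times\RR^4\times\RR^3$ satisfying
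\[|z|^2=1,\quad\lambda_1^2+\lambda_2^2=1,\quad F(z)=0,\quad\lambda_1\nabla\re F+\lambda_2\nabla\im F=\lambda_3z.\]
These eight real equations have independent differentials at each real solution. For the last six, this is seen by varying the constant and linear terms of $F$. So the real solutions lie on components of dimension $k-1$ of the complex solution set.

Take the Zariski closures of the projections of these components to $V\otimes\CC$. Those which are hypersurfaces together form the zero set of a real polynomial $\Delta$. Its degree is at most the number of isolated solutions obtained by restricting $F$ to a generic line $F_0+tF_1$. With respect to the two groups of variables $z$ and $(t,\lambda_1,\lambda_2,\lambda_3)$, the first equation has bidegree $(2,0)$, and the others have bidegree at most $(d,2)$. The multihomogeneous B\'ezout theorem gives $\deg\Delta=O(d^3)$.

The remaining closures meet $V$ in codimension at least two, so they do not disconnect any open set. Therefore each component of $V\setminus\{\Delta=0\}$ carries one link type, and by openness every type in $\LL_d$ occurs. Applying the Milnor--Thom inequality to $\{t\Delta=1\}\subset V\times\RR$, we find at most $O(d^3)^{k+1}$ components.
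\end{proof}

\section{Curves close to a multiple conic}
The conic $xy=1$ touches the sphere $|x|^2+|y|^2=2$ along a circle. To describe the links which appear near this circle we use diagrams similar to Rudolph's fences.

Let $H=\RR\times\{u\in\CC\colon\im u\ge-1\}$. We call the first coordinate $\theta$ the \emph{time}, $\im u$ the \emph{height}, and $\partial H$ the \emph{floor}. The line $u=j$ is the $j$-th \emph{lane}.

\begin{definition}
A \emph{pattern} with $R\ge2$ lanes is a non-empty finite sequence of letters of the following kinds. All lanes are empty at the beginning and at the end.
\begin{itemize}
\item A \emph{start} or a \emph{stop}: a strand rises from the floor into the empty lane $j$, or descends from lane $j$ to the floor.
\item A \emph{shift}: a strand moves from one of the lanes $j$, $j+1$ to the other, which is empty.
\item A \emph{crossing} $\sigma_j^{\pm1}$ or a \emph{band} $b_j$. Here lanes $j$ and $j+1$ are both occupied.
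\end{itemize}
In each case $j$ is the \emph{index} of the letter. The \emph{load} of a pattern is the largest number of letters with the same index.
\end{definition}

A pattern $P$ determines two tangles in $H$ with the same endpoints. In $T^-$ each band $b_j$ is read as $\sigma_j$, and in $T^+$ the bands are omitted. We glue two copies of $H$ along the floor and put
\[L(P)=T^-\cup T^+\subset\RR^3.\]
The orientations are those of the first copy, with $T^-$ oriented by time.

\begin{example}\label{ex:qp}
Call a word in the $\sigma_j^{\pm1}$ \emph{quasipositive} if deleting some of its positive letters leaves the trivial braid. The braids represented by such words are exactly the quasipositive ones. Replace the deleted letters by bands, start all the strands before the word, and stop them after it. For the resulting pattern, $L(P)$ is the closure of the braid.
\end{example}

\begin{proposition}\label{prop:pattern}
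If $P$ has $R$ lanes and load $N$, then $\deg L(P)\le3R+2N$.
\end{proposition}
\begin{proof}
\underline{\emph{Outline of the proof.}} In Step 1 we make the time periodic and fill the empty lanes. In Step 2 we build a real curve with one sheet for each lane and one node for each letter. In Step 3 we perturb the nodes. In Step 4 we place the result near the conic.

\smallskip
\noindent\underline{\emph{Step 1.}} Regard $\theta$ as a point of $\RR/2\pi\mathbb{Z}$, with the pattern occupying a proper arc. The double of $H$ becomes an open solid torus, and $L(P)$ lies in a ball inside it.

Put a dummy strand in each empty lane, so that a shift exchanges a genuine strand with a dummy. Append crossings of dummies in such a way that, following all strands around the circle and going straight through the bands, we get a single cycle. This can be done using each index at most $R$ times. The dummies now form arcs, each leading from a stop to a start. We treat such an arc as a prolongation of the stopped strand, which now descends to the floor just before the start.

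Number the dummy arcs. Let each of them pass under the genuine strands, under the dummy arcs with smaller numbers, and under its own earlier part. The prolongations can then be retracted, last one first, by sliding their ends along the floor in $T^-$ and $T^+$ simultaneously. So the link has not changed.

We are left with a cyclic word on $R$ strands made of crossings, bands and \emph{cuts}, a cut being a stop followed at once by a start in the same lane. Let the letters occur at distinct times $\theta_k$. To the $k$-th letter we assign $j(k)\in\{1,\dots,R-1\}$ so that the letter involves only lanes $j(k)$ and $j(k)+1$. Each value $j$ is assigned $N_j\le2N+R$ times.

\smallskip
\noindent\underline{\emph{Step 2.}} Consider
\[G(z,u)=\sum_{j=0}^Rt^{j^2}g_j(z)(-u)^j,\qquad g_0=g_R=1,\]
where $t>0$ is small. For $0<j<R$, the coefficient $g_j$ is a trigonometric polynomial of degree at most $N_j$ close to
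\[g_j^0(z)=\prod_{j(k)=j}\bigl(1-\cos(z-\theta_k)\bigr).\]
Substituting $u=t^{-2j}v$ we get
\begin{equation}\label{eq:rescale}
t^{j^2}(-v)^{-j}G=g_j-t\,(g_{j-1}v^{-1}+g_{j+1}v)+O(t^4).
\end{equation}
Suppose that $j=j(k)$ and that $z$ is near $\theta_k$. Then $g_{j\pm1}$ are close to positive numbers. So \eqref{eq:rescale}, as a function of $v$, has a non-degenerate critical point near $\sqrt{g_{j-1}/g_{j+1}}$. The critical value $\gamma_k(z)$ depends analytically on $z$, on $t$ and on the coefficients, and it equals $g_j(z)$ for $t=0$. By Hermite interpolation, the map
\begin{equation}\label{eq:subm}
(g_1,\dots,g_{R-1})\longmapsto\bigl(\gamma_k(\theta_k),\gamma_k'(\theta_k)\bigr)_k
\end{equation}
is a submersion for $t=0$, both over $\RR$ and over $\CC$. The same then holds for small $t$. By the implicit function theorem there are real $g_j=g_j^0+O(t)$ for which every $\gamma_k$ has a double zero at $\theta_k$. Moreover, $\gamma_k$ is positive on the rest of a real neighbourhood of $\theta_k$ which does not depend on $t$.

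For real $z$ we test the sign of $G$ at $u=0$, at $u=+\infty$, and at the points $u=t^{-2j}v$ with $0<j<R$. Here $v$ is the critical point if $z$ is near some $\theta_k$ with $j(k)=j$, and $v=1$ otherwise. By \eqref{eq:rescale} the signs alternate, except that for $z=\theta_k$ the $j(k)$-th test point is a multiple root. Hence $G(z,\cdot)$ has $R$ positive roots, which we identify with the lanes. They are distinct, except that roots number $j(k)$ and $j(k)+1$ meet at $z=\theta_k$.

Near $\theta_k$ these two roots have the form $e(z)\pm\sqrt{D(z)}$, where $e$ is analytic and $D$ is a unit times $\gamma_k$. Thus $D=a(z)^2(z-\theta_k)^2$, with $a>0$ on the real axis. From now on $t$ is fixed.

\smallskip
\noindent\underline{\emph{Step 3.}} Since \eqref{eq:subm} is a submersion, a complex perturbation of the $g_j$ can move the two zeros of $D$ to any nearby points $\theta_k+z'$ and $\theta_k+z''$, for all $k$ at once. The size of the perturbation is at most a constant times the largest of the numbers $|z'+z''|$ and $|z'z''|$. For small $\eta>0$ we choose these points as follows.

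\medskip
\begin{center}
\begin{tabular}{|l|l|}\hline
letter&zeros\\\hline
crossing $\sigma_j^{\pm1}$&$z'=z''=\pm i\eta^2$\\\hline
band&$z'=0$,\quad $z''=i\eta^2$\\\hline
cut&$z'=-z''$,\quad $z'z''=\pm8i\eta^2/a(\theta_k)^2$\\\hline
\end{tabular}
\end{center}
\medskip

The perturbation has size $O(\eta^2)$. Consider a path which passes $\theta_k$ from left to right, leaving $p$ of the two zeros above it. Along this path $\sqrt D$ turns by about $(p-1)\pi$, so the roots trace $\sigma_j^{p-1}$. The real axis therefore gives the correct crossings, and gives no exchange at a cut. At a band, a path just below the real axis gives $\sigma_j$, and a path just above it gives the trivial braid.

Now take the plane $\im u=-\eta$ as the floor. For real $z$ outside small fixed neighbourhoods of the cuts, all the roots have height $O(\eta^2)$, so they are above the floor. Near a cut put $z=\theta_k+\eta\zeta/a(\theta_k)$. The heights of the two roots, divided by $\eta$, converge in $C^1$ on bounded sets of $\zeta$ to $\im\sqrt{\zeta^2\pm8i}$ and to its negative. For large $|\zeta|$ they are $O(|\zeta|^{-1}+\eta)$. The function $|\im\sqrt{\zeta^2\pm8i}|$ decreases from $2$ to $0$ as $|\zeta|$ grows, with non-zero derivative for $\zeta\ne0$.

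So exactly one of the two strands dips below the floor. It does so transversally and along a single interval. The sign in the table decides which strand it is, and we choose it according to the letter. From now on $\eta$ is fixed too.

\smallskip
\noindent\underline{\emph{Step 4.}} Replace $e^{iz}$ by $y$ and $e^{-iz}$ by $x$ in $g_j$. This gives a polynomial $\tilde g_j(x,y)$ of degree at most $N_j$. For small $\varepsilon>0$ put
\[F(x,y)=\sum_{j=0}^Rt^{j^2}\tilde g_j(x,y)(-u)^j,\qquad u=\frac{xy-1}{i\varepsilon}.\]
The degree of $F$ is at most $2R+\max N_j\le3R+2N$. We intersect $\{F=0\}$ with the sphere $|x|^2+|y|^2=2+2\varepsilon\eta$.

The $\tilde g_j$ are bounded on the sphere and $\tilde g_R=1$. So $u$ is bounded on the intersection, uniformly in $\varepsilon$. Write $y=e^{iz}$ with $z=\theta+i\sqrt\varepsilon\,s$. Then $x=e^{-iz}(1+i\varepsilon u)$, and $s$ is bounded on the intersection as well. The equations of the curve and of the sphere become
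\[G(z,u)+O(\varepsilon)=0,\qquad 2s^2=\im u+\eta+O(\sqrt\varepsilon),\]
where the estimates hold also for derivatives. In the limit the sphere is the double of $\{\im u\ge-\eta\}$, its two halves being $s\le0$ and $s\ge0$. The half $s\le0$ has the standard orientation.

Away from the real branch points which belong to the bands, the intersection is transverse in the limit. It is the double of the part of the strands lying above the floor. Near such a branch point the curve is a graph $z=f(u)+O(\varepsilon)$, where $f$ has a non-degenerate critical point with real critical value. There the intersection is given by
\[\im f(u)=\pm\sqrt{\varepsilon(\im u+\eta)/2}+O(\varepsilon),\]
and $\im u+\eta$ is positive. So it is again transverse. It smooths the cross $\im f=0$ in the same way as a path just above the real axis if $s>0$, or just below it if $s<0$. By Step 3 the link is $T^-\cup T^+$. By Step 1 it is isotopic to $L(P)$.
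\end{proof}

\section{Degree of a quasipositive link}
To make use of Proposition~\ref{prop:pattern} we need patterns with small load and few lanes. We deal with the load first.

\begin{lemma}\label{lem:balance}
Let $W\ge2$. If $P$ has at most $W$ lanes and at most $W^2$ letters, then $\deg L(P)=O(W\log^2W)$.
\end{lemma}
\begin{proof}
We may assume that $W=2^h$. Divide $P$ into $W$ consecutive batches of at most $W$ letters. We shall translate each batch by some number of lanes. Between consecutive batches we move all the strands accordingly, using shifts. This does not change the link, and moving all the strands by one lane uses each index at most once.

Put $\lambda=\log(1+1/h)$. If a group of translated batches has $v(j)$ letters of index $j$, let
\[\Phi=\sum_j\bigl(e^{\lambda v(j)/W}-1\bigr).\]
By convexity $\Phi\le1/h$ for a single batch. For $k=0,\dots,h-1$ we merge neighbouring groups of $2^k$ batches in pairs, translating the second group of each pair by some $r\in\{0,\dots,2^k-1\}$. The merged group has
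\[\Phi=\Phi_1+\Phi_2+\sum_j\bigl(e^{\lambda v_1(j)/W}-1\bigr)\bigl(e^{\lambda v_2(j-r)/W}-1\bigr).\]
Averaging over $r$ shows that the last sum can be made at most $2^{-k}\Phi_1\Phi_2$.

Let $x_k$ be the largest value of $2^{-k}\Phi$ among the groups of $2^k$ batches. Then $x_{k+1}\le x_k+x_k^2/2$, and so $1/x_{k+1}\ge1/x_k-1/2$. Hence $x_h\le2/h$, and the final group has $\Phi\le2W$. It follows that
\[v(j)\le\lambda^{-1}W\log(2W+1)=O(Wh^2)\]
for every $j$.

Each batch has been translated by less than $W$ lanes in total. Where two groups of $2^k$ batches were joined, the translations of the two adjacent batches differ by less than $2^k$. There are $W/2^{k+1}$ such places, so the new shifts add at most $Wh/2$ to the load. We get a pattern with at most $2W$ lanes and load $O(Wh^2)$, and Proposition~\ref{prop:pattern} applies.
\end{proof}

A positive word of length $c$ may have far more than $\sqrt c$ strands. The next lemma reduces the number of lanes by a layering argument familiar from planar separator theorems.

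\begin{lemma}\label{lem:narrow}
Let $L$ be the closure of a positive word of length $c$ in which every generator occurs, and let $w=\lceil\sqrt c\,\rceil$. Then $L=L(P)$ for a pattern $P$ with $3w$ lanes and $O(w^2)$ letters.
\end{lemma}
\begin{proof}
Begin with the pattern of Example~\ref{ex:qp}. It has $c$ bands, no crossings, and at most $c+1$ strands. Choose a residue class modulo $w$ which contains the indices of at most $c/w\le w$ bands, and call these bands \emph{special}. The indices in this class divide the strands into blocks of $w$ consecutive strands; the two extreme blocks may be smaller. Number the blocks $B_1,B_2,\dots$ in order of decreasing lanes.

We replace each special band as follows. Start a new strand between the two old ones, and label the three lanes $1,2,3$. Apply $b_2$, then $b_1$, and then stop the middle strand. We call the new strand a \emph{wire}.

This does not change the link. Indeed, in $T^+$ the wire is a trivial arch. Push it through the floor, so that it lies below the rest of $T^-$. In $T^-$ we have $\sigma_2\sigma_1$, where the strand going from lane $3$ to lane $1$ passes over the other two. These two are now joined by the arch into a single arc from lane $1$ to lane $3$, which has no self-crossings and lies below the first strand. After straightening this arc we have one positive crossing in $T^-$ and none in $T^+$, which is the original band.

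View the pattern as a plane diagram, with a four-valent vertex for each band. The wires between $B_l$ and $B_{l+1}$ run forward in time from $B_l$ to $B_{l+1}$, and they meet both blocks in the same order. So we can translate the blocks in time, stretching the wires, until each $B_{l+1}$ begins after $B_l$ ends. This is an isotopy of the plane diagram, and it gives simultaneous isotopies of $T^-$ and $T^+$.

The new diagram fits into $3w$ lanes. Put each block into lanes $w+1,\dots,2w$, so that it occupies lane $w+1$ if it has outgoing wires and lane $2w$ if it has incoming ones. A wire starts in lane $w$, passes its first band, and moves to the first free lane among $1,\dots,w$. After the block has stopped, all its outgoing wires move by $2w$ lanes, and the next block starts. When its turn comes, a wire moves to lane $2w+1$, passes its second band, and stops. Each of the at most $w$ wires needs $O(w)$ letters, and there are $O(c)$ other letters.
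\end{proof}

\begin{theorem}\label{thm:degree}
Let $L$ be the closure of a quasipositive word of length $c\ge2$ on $n$ strands. Then, with absolute implied constants,
\begin{itemize}
\item[(a)] $\deg L=O\bigl((n+\sqrt c)\log^2(n+c)\bigr)$;
\item[(b)] $\deg L=O(n+\sqrt{nc})$;
\item[(c)] $\deg L=O(\sqrt c\,\log^2c)$, if the word is positive and every generator occurs in it.
\end{itemize}
\end{theorem}
\begin{proof}
The pattern of Example~\ref{ex:qp} has $n$ lanes and $c+2n$ letters, so (a) follows from Lemma~\ref{lem:balance}. Part (c) follows from Lemmas~\ref{lem:narrow} and~\ref{lem:balance}.

For (b), move all the strands by one lane after every $\lceil\sqrt{c/n}\,\rceil$ letters of the word, always in the same direction. This needs $O(n+\sqrt{nc})$ lanes. A given index occurs in at most $n$ of these batches of letters, and in at most $n$ shifts. So the load is also $O(n+\sqrt{nc})$, and we apply Proposition~\ref{prop:pattern}.
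\end{proof}

\begin{corollary}\label{cor:positive}
A positive braid knot $K$ of genus $g\ge2$ satisfies $\deg K\ge\sqrt{2g}$ and $\deg K=O(\sqrt g\,\log^2g)$. For closures of positive braids with a bounded number of strands, the degree has order exactly $\sqrt g$.
\end{corollary}
\begin{proof}
For a positive word both the genus and the four-genus equal $\frac12(c-n+1)$; see \cite{KM,Ru2}. So the lower bound follows from Proposition~\ref{prop:genus}. Choose a positive word for $K$ with the least number of strands. Every generator occurs in it at least twice. Indeed, a generator occurring once would present $K$ as a connected sum, which can be written with one strand less. Thus $c\ge2(n-1)$, whence $c\le4g$, and Theorem~\ref{thm:degree} gives the upper bounds.
\end{proof}

\section{Closed 3-braids and their properties}\label{sec:three}
Let $\omega=e^{2\pi i/3}$. An ordered triple of complex numbers with sum zero can be written uniquely as
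\begin{equation}\label{eq:cardano}
u_j=\omega^ja+\omega^{-j}b,\qquad j=0,1,2.
\end{equation}
These are the roots of $u^3-3ab\,u-(a^3+b^3)$, and they are distinct if and only if $a^3\ne b^3$. The ratio $h=b/a$ identifies the pure braid group modulo its centre with the fundamental group of $X=\CC P^1\setminus\{1,\omega,\omega^2\}$. Permutations of the triple act by $h\mapsto\omega^jh^{\pm1}$.

The unit circle meets $X$ in three arcs
\[I_+=\{0<\arg h<\tfrac{2\pi}3\},\quad I_0=\{\tfrac{2\pi}3<\arg h<\tfrac{4\pi}3\},\quad I_-=\{-\tfrac{2\pi}3<\arg h<0\}.\]
The surface $X$ retracts onto a graph $\Theta$ with vertices $0$ and $\infty$. Its edges $e_+$, $e_0$, $e_-$ run from $0$ to $\infty$ through the midpoints of the respective arcs. The edge path corresponding to a path in $X$ is read off from the arcs which it crosses.

Suppose that $\beta\in B_3$ closes to a knot. Then $\beta^3$ is pure, so it determines a cyclically reduced edge loop $\ell(\beta)$ in $\Theta$. Up to the six symmetries above, this loop depends only on the conjugacy class of $\beta$. At each vertex it turns left or right.

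The universal cover of $\Theta$ is the tree dual to the Farey tessellation. The standard coding of conjugacy classes of $PSL_2(\mathbb{Z})$ (see \cite[Sections 2 and 5]{FKP}) gives the following. If both kinds of turns occur, then $\beta$ is conjugate to
\begin{equation}\label{eq:schreier}
(\sigma_1\sigma_2)^{3k}\sigma_1^{p_1}\sigma_2^{-q_1}\cdots\sigma_1^{p_s}\sigma_2^{-q_s},\qquad p_i,q_i>0,
\end{equation}
and the direction of turning changes exactly $6s$ times along $\ell(\beta)$. We write $s=s(\beta)$.

\begin{lemma}\label{lem:three}
Let the knot $K$ be the closure of $\beta\in B_3$.
\begin{itemize}
\item[(a)] At most three conjugacy classes of $B_3$ close to the oriented knot $K$.
\item[(b)] If $\beta$ has the form \eqref{eq:schreier} with $s$ sufficiently large, then $K$ is hyperbolic and $\vol(S^3\setminus K)>4s-277$.
\item[(c)] If $\beta$ has the form \eqref{eq:schreier}, then the Seifert genus $g$ of $K$ is at least $(s-6)/4$.
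\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is contained in the classification theorem of Birman and Menasco \cite{BM}.

Futer, Kalfagianni and Purcell \cite[Section 5]{FKP} prove the following. If a braid \eqref{eq:schreier} is not conjugate to any $\sigma_1^p\sigma_2^q$, then its closure is hyperbolic, with volume greater than $4v_3s-277$, where $v_3=1.01\ldots$ The braids $\sigma_1^p\sigma_2^q$ have bounded $s$, so (b) follows.

For (c) we use the representation $\psi\colon B_3\to SL_2(\mathbb{Z})$ given by
\[\psi(\sigma_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\psi(\sigma_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.\]
This is the Burau representation at $-1$, so $\det K=|2-\operatorname{tr}\psi(\beta)|$. The matrices $\psi(\sigma_1^{p_i}\sigma_2^{-q_i})$ have positive entries, and their top left entries are at least $2$. Hence $\det K\ge2^s-2$.

By a theorem of Bennequin \cite{Ben} (see also \cite{Xu}), $K$ is the closure of a word of length $2g+2$ in $\sigma_1$, $\sigma_2$, $\sigma_2\sigma_1\sigma_2^{-1}$ and their inverses. The images of these elements have operator norm less than $3$. So $\det K\le2+2\cdot3^{2g+2}$. Thus $2^s\le3^{2g+3}$, and $s\le4g+6$.
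\end{proof}

\section{Number and genus of links of a given degree}
We first explain how a braid is placed in a thin tube around a curve. Let $\varphi\in\CC[y]$ and $\Gamma=\{x=\varphi(y)\}$. Let
\[G(y,u)=u^n+\sum_{j=1}^ng_j(y)u^{n-j}\]
be a polynomial. Choose polynomials $\tilde g_j(x,y)$ with $\tilde g_j(\varphi(y),y)=g_j(y)$, and put
\begin{equation}\label{eq:tube}
F_\varepsilon=U^n+\sum_{j=1}^n\varepsilon^j\tilde g_j(x,y)\,U^{n-j},\qquad U=x-\varphi(y).
\end{equation}

\begin{lemma}\label{lem:tube}
Let $E$ be an ellipsoid with boundary transverse to $\Gamma$, such that $\Gamma\cap E$ is a disc with unknotted boundary. Let $\Omega$ be the projection of this disc to the $y$-line. Assume that $G(y,\cdot)$ has distinct roots for all $y\in\partial\Omega$. Then, for small $\varepsilon>0$, the curve $\{F_\varepsilon=0\}$ meets $\partial E$ transversally, in the closure of the braid traced by these roots.
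\end{lemma}
\begin{proof}
We use $(y,U)$ as coordinates. By transversality, the part of $\partial E$ where $|U|$ is small is the product of $\partial\Omega$ and a disc, with $U$ as the second projection. On $E\cap\{F_\varepsilon=0\}$ we have $U=O(\varepsilon)$. After substituting $U=\varepsilon u$, the function $\varepsilon^{-n}F_\varepsilon$ converges to $G$ on compact sets. So the intersection is transverse, and it is the given closed braid in this solid torus. The core of the solid torus is unknotted. The circles $U=\mathrm{const}$ bound disjoint discs in $E$, so they define the zero framing.
\end{proof}

For $0<r_0<r_1$ consider the star with $m$ petals
\[\Omega_m=\{|y|\le r_0\}\cup\{|y|\le r_1,\ \re y^m\ge0\}.\]

\begin{proposition}\label{prop:star}
Assume that $\deg g_j\le(j-1)m^2$ for all $j$. Assume also that every non-zero root $y$ of the discriminant of $G$ satisfies $r_0<|y|<r_1$ and $\re y^m\ne0$. Then the closure of the braid traced by the roots of $G$ along $\partial\Omega_m$ has degree at most $nm$.
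\end{proposition}
\begin{proof}
Take $\varphi=y^m$, and obtain $\tilde g_j$ from $g_j$ by replacing $y^{am+b}$, where $0\le b<m$, with $x^ay^b$. Then $\deg\tilde g_j\le jm$, so $\deg F_\varepsilon\le nm$.

Let $Z$ be the finite set consisting of $0$ and the $m$-th powers of the roots of the discriminant. For large $\kappa$ and small $\eta>0$, the disc $D=\{|x-\kappa|\le\kappa+\eta\}$ contains exactly those points of $Z$ which have $\re x\ge0$. Its boundary is isotopic in $\CC\setminus Z$ to the boundary of the image of $\Omega_m$ under $y\mapsto y^m$. Lifting the isotopy, we see that the braid along $\{y\colon y^m\in\partial D\}$ is conjugate to the one along $\partial\Omega_m$.

Let $E=\{|x-\kappa|^2+\delta^2|y|^2\le(\kappa+\eta)^2\}$. For small $\delta$, the curve $\Gamma$ is transverse to $\partial E$, and $\Gamma\cap E$ projects to a small perturbation of the disc $\{y\colon y^m\in D\}$. In the coordinates $x$ and $Y=\delta y$, the ellipsoid is a fixed ball and $\Gamma=\{Y^m-\delta^mx=0\}$. Lemma~\ref{lem:tube}, applied to the line $Y=0$, shows that $\Gamma\cap\partial E$ is the closure of $\sigma_1\cdots\sigma_{m-1}$, which is an unknot. Now we fix $\delta$ and apply Lemma~\ref{lem:tube} to $\Gamma$.
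\end{proof}

\begin{theorem}\label{thm:many}
For large $d$ the set $\LL_d$ contains at least
\[\exp\Bigl(\bigl(\tfrac1{18}-o(1)\bigr)d^2\log d\Bigr)\]
hyperbolic knots, each with Seifert genus at least $d^3/2500$ and volume at least $d^3/150$.
\end{theorem}
\begin{proof}
\underline{\emph{Notation.}} Let $m$ be the largest integer with $3m\le d$ and $m\equiv2\pmod4$. Put $M=m^2/2$. Of the $2m$ rays on which $\re y^m=0$, exactly $m$ lie in the right half-plane, and none lies on the imaginary axis. The arguments of these $m$ rays are
\[\psi_j=-\frac\pi2+\Bigl(j-\frac12\Bigr)\frac\pi m,\qquad j=1,\dots,m.\]
The oriented boundary of $\Omega_m$ runs outwards along the $j$-th ray for odd $j$, and inwards for even $j$.

Call a sequence $\nu=(\nu_1,\dots,\nu_M)\in\{1,\dots,m-1\}^M$ \emph{admissible} if it both begins and ends with $1,2,\dots,m-1$. The other $M-2m+2$ positions will be called \emph{free}. Given an admissible $\nu$, choose angles $\theta_k\in(\psi_{\nu_k},\psi_{\nu_k+1})$.

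In Step 1 we associate with $\nu$ a cubic polynomial $G$. In Steps 2 and 3 we compute its braid along $\partial\Omega_m$. In Step 4 we count the resulting knots.

\smallskip
\noindent\underline{\emph{Step 1.}} Let $T$ be large. All estimates in Steps 1 and 2 refer to $T\to\infty$, with $m$ and the $\theta_k$ fixed. Using principal values of the roots, put
\[\xi_k=T^{2k}e^{i\theta_k},\qquad\tau_k=T^{2k+1},\qquad a_k=\xi_k^{1/3}\tau_k^{2/3},\qquad b_k=\tau_k^{2/3}\xi_{k+1}^{1/3}.\]
Then $|\xi_k|\ll|a_k|\ll\tau_k\ll|b_k|\ll|\xi_{k+1}|$. Define
\[a=y^{1/3}\prod_{k=1}^M\Bigl(1-\frac y{a_k}\Bigr),\qquad b=\xi_1^{-1/3}y^{2/3}\prod_{k=1}^{M-1}\Bigl(1-\frac y{b_k}\Bigr).\]
Both $ab$ and $a^3+b^3$ are polynomials in $y$. Their degrees are $2M=m^2$ and $3M+1\le2m^2$. So
\[G=u^3-3ab\,u-(a^3+b^3)\]
satisfies the degree condition of Proposition~\ref{prop:star}. Its roots are given by \eqref{eq:cardano}. For $y\ne0$ they are distinct unless $h=b/a$ is a cube root of unity. When $y$ goes once around the origin, the roots are permuted cyclically and $h$ is multiplied by $\omega$.

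\smallskip
\noindent\underline{\emph{Step 2.}} We follow $h$ along a ray $\arg y=\psi\in(-\pi,\pi)$ on which $\re y^m=0$. A factor $1-y/p$ is asymptotic to $1$ if $|y|\ll|p|$, and to $-y/p$ if $|y|\gg|p|$. The products telescope, and we get uniformly
\begin{align*}
h&=(1+o(1))\,\frac{y^{1/3}\xi_k^{-1/3}}{1-y/a_k}&&\text{for }\tfrac1{100}|\xi_k|\le|y|\le100\tau_k,\\
h&=-(1+o(1))\,\tau_k^{2/3}y^{-2/3}\Bigl(1-\frac y{b_k}\Bigr)&&\text{for }\tfrac1{100}\tau_k\le|y|\le100|\xi_{k+1}|.
\end{align*}
We have $|1-q|\le2\max(1,|q|)$ and $100^{1/3}>2$. Therefore $|h|>1$ when $100|\xi_k|\le|y|\le\tau_k/100$, and $|h|<1$ when $100\tau_k\le|y|\le|\xi_{k+1}|/100$. Likewise $|h|<1$ when $|y|\le|\xi_1|/100$ or $|y|\ge100\tau_M$. We take $r_0=|\xi_1|/100$ and $r_1=100\tau_M$.

On the remaining intervals $h$ is uniformly close to $y^{1/3}\xi_k^{-1/3}$ or to $-\tau_k^{2/3}y^{-2/3}$. The first of these leaves the unit disc radially, with argument $(\psi-\theta_k)/3$. The second enters it radially, with argument $\pi-2\psi/3$. Since $\psi\ne\theta_k$ and $\psi\ne\pm\pi/2$, neither passes through a cube root of unity.

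Thus Proposition~\ref{prop:star} applies for large $T$. The braid $\beta_\nu$ along $\partial\Omega_m$ closes to a knot $K_\nu\in\LL_d$.

If $\psi>\pi/2$, all the crossings of the unit circle lie in $I_+$. If $\psi<-\pi/2$, they all lie in $I_-$. In both cases the edge path of the ray is trivial. If $|\psi|<\pi/2$, the $k$-th exit lies in $I_+$ for $\psi>\theta_k$ and in $I_-$ for $\psi<\theta_k$, while every entry lies in $I_0$. Put
\[A=e_+e_0^{-1},\qquad B=e_-e_0^{-1}.\]
Then the $j$-th ray, run outwards, gives a word $w_j$ of length $M$ in $A$ and $B$, and
\begin{equation}\label{eq:letters}
\text{the $k$-th letter of $w_j$ is }\begin{cases}B&\text{if }j\le\nu_k,\\A&\text{if }j>\nu_k.\end{cases}
\end{equation}

\smallskip
\noindent\underline{\emph{Step 3.}} On the circular arcs of $\partial\Omega_m$ we have $|h|<1$. So one circuit of $\partial\Omega_m$, from $\arg y=-\pi$ to $\arg y=\pi$, gives the edge path
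\[W=w_1w_2^{-1}w_3w_4^{-1}\cdots w_{m-1}w_m^{-1}.\]
The loop of $\beta_\nu^3$ is $W\cdot\omega W\cdot\omega^2W$, where $\omega$ acts by $e_-\mapsto e_+\mapsto e_0\mapsto e_-$.

Let us reduce this loop. By \eqref{eq:letters}, the words $w_j$ and $w_{j+1}$ differ exactly at the positions $k$ with $\nu_k=j$. There is such a position among the first $m-1$, and another among the last $m-1$. So the cancellation between two neighbouring factors of $W$ stops before it reaches a free position. It leaves the reduced path $e_-e_+^{-1}$ or $e_0e_-^{-1}e_+e_0^{-1}$ at the junction.

Next, $w_1=B^M$ and $w_m=A^M$. So $W$ ends with $e_0e_+^{-1}$, and $\omega W$ begins with $e_+e_-^{-1}$. Exactly one pair of edges cancels between two circuits.

Consequently all the letters in free positions survive in $\ell(\beta_\nu)$, at places which do not depend on $\nu$. By \eqref{eq:letters} they determine $\nu$. The loop has at most $6M$ edges. Allowing for cyclic shifts and for the six symmetries, we see that a conjugacy class contains $\beta_\nu$ for at most $36M$ sequences $\nu$. By Lemma~\ref{lem:three}(a), a given knot equals $K_\nu$ for at most $108M$ sequences.

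\smallskip
\noindent\underline{\emph{Step 4.}} The paths $A$ and $B$ turn in opposite directions at the vertex $\infty$. So two different consecutive letters of $w_j$ in free positions force a change in the direction of turning, in each of the three circuits. The letters in positions $k$ and $k+1$ differ for exactly $|\nu_{k+1}-\nu_k|$ values of $j$. Hence
\[2s(\beta_\nu)\ge V(\nu):=\sum|\nu_{k+1}-\nu_k|,\]
where the sum runs over pairs of consecutive free positions.

The mean of $V$ over all admissible sequences is $(\frac16+o(1))m^3$, and always $V\le\frac12m^3$. So, for large $m$, at least a tenth of the admissible sequences have $V\ge m^3/10$. For these,
\[s(\beta_\nu)\ge\frac{m^3}{20}=(1-o(1))\frac{d^3}{540}.\]
Parts (b) and (c) of Lemma~\ref{lem:three} give hyperbolicity and the required bounds for the volume and the genus. By Step 3 the number of distinct knots obtained is at least
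\[\frac{(m-1)^{M-2m+2}}{1080M}=\exp\Bigl(\bigl(\tfrac1{18}-o(1)\bigr)d^2\log d\Bigr).\qedhere\]
\end{proof}

Together with Propositions~\ref{prop:genus} and~\ref{prop:count}, this gives the two orders of growth announced in the introduction.

\begin{corollary}\label{cor:main}
We have
\[\frac1{18}\le\liminf_{d\to\infty}\frac{\log\#\LL_d}{d^2\log d}\le\limsup_{d\to\infty}\frac{\log\#\LL_d}{d^2\log d}\le3.\]
For large $d$, the maximal Seifert genus of a knot in $\LL_d$ lies between $d^3/2500$ and $16d^3$.
\end{corollary}

\begin{remark}
In terms of the Seifert genus $g$, every quasipositive knot has degree at least $(g/16)^{1/3}$, and the exponent $1/3$ cannot be improved. For positive braid knots the exponent is $1/2$, by Corollary~\ref{cor:positive}.
\end{remark}

Several points remain open. We do not know whether the logarithms in Theorem~\ref{thm:degree} are necessary, or whether the summand $n$ in part (a) can be dropped. We have not proved a cubic upper bound for the volumes of hyperbolic knots in $\LL_d$. Finally, we do not know whether the two limits in Corollary~\ref{cor:main} are equal.

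\end{document}
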